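\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\no}{\mathbb{N}_0}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gp}{\mathcal{G}_p}
\newcommand{\M}{\mathcal{M}_{\varphi,p}}
\newcommand{\Ma}{\mathcal{M}_1}
\newcommand{\Mb}{\mathcal{M}_2}
\newcommand{\MB}{\mathcal{N}^{s}_{\varphi,p,q}}
\newcommand{\MBa}{\mathcal{N}^{s_1}_{\varphi_1,p_1,q_1}}
\newcommand{\MBb}{\mathcal{N}^{s_2}_{\varphi_2,p_2,q_2}}
\newcommand{\n}{n^{s}_{\varphi,p,q}}
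\newcommand{\na}{n^{s_1}_{\varphi_1,p_1,q_1}}
\newcommand{\nb}{n^{s_2}_{\varphi_2,p_2,q_2}}

\begin{document}

\title{Lattice test functions and embeddings of\\ generalised Besov-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haroske, Moura and Skrzypczak which
characterises the embeddings between generalised Besov-Morrey spaces
$\MB(\rd)$, and between the associated sequence spaces. All parameters are
covered. The proof uses neither atoms nor wavelets. Necessity of the conditions
is read off from one family of lattice sets, whose Morrey quasi-norms can be
computed exactly.
\end{abstract}

\section{Introduction}

This paper is concerned with the Besov spaces $\MB(\rd)$ whose basic space is a
generalised Morrey space $\M(\rd)$ in the sense of T.~Mizuhara \cite{Miz91} and
E.~Nakai \cite{Nak94}. The scale is due to S.~Nakamura, T.~Noi and Y.~Sawano
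\cite{NNS16}. For $\varphi(t)=t^{d/u}$ it reduces to the Besov-Morrey spaces of
H.~Kozono and M.~Yamazaki \cite{KY94}, whose embeddings were classified by
D.D.~Haroske and L.~Skrzypczak \cite{HS12}.

For general $\varphi_1,\varphi_2$, D.D.~Haroske, S.D.~Moura and L.~Skrzypczak
\cite[Thms.~4.1 and 5.1]{HMS} determined exactly when
\[
\MBa(\rd)\hookrightarrow\MBb(\rd),
\]
and showed that this embedding is never compact. Their proof, the only one we
know of, has two parts. The first identifies the function spaces with sequence
spaces by means of Daubechies wavelets. It rests on the atomic decomposition
from \cite{NNS16}, on an abstract criterion from \cite{HST}, and on the
almost diagonal estimates needed to verify that criterion. The second part
treats the sequence spaces. There the extremal sequences come from a recursion
that spreads a prescribed number of ones over a dyadic tree, and the two
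conditions of the theorem are shown to be necessary one after the other, the
second in four cases. Later work has kept to these tools, cf.\
\cite{HLMS,HMS26} for the wavelet method and \cite[Section~4]{HS25} for the
recursion.

Our aim is to prove the same two theorems by simpler means. The recursion can be
dropped, because the number of ones matters only up to a constant factor. If the
proportion of ones is rounded to a power of $2^{-d}$, they can be placed on a
sublattice. One explicit family of sets then yields both conditions at once.
The wavelet isomorphism can be dropped as well. For sufficiency it is enough to
bound each dyadic block of a distribution in $L_\infty$. For necessity it is
enough to turn \emph{nonnegative} sequences into functions, and sums of
nonnegative bumps do this without any cancellation. The only result on the
spaces $\MB(\rd)$ that we quote is that their definition does not depend on the
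cut-off functions.

Several ingredients have predecessors. The upper estimate in
Lemma~\ref{one-level}(i), the density at which the test sets aim, the use of
the converse H\"older inequality and the example for non-compactness are
adapted from the proof of \cite[Thm.~4.1]{HMS}. Equally spaced ones were used by
H.~Gunawan, D.I.~Hakim and M.~Idris \cite{GHI22} and by Y.I.~Runtunuwu,
J.~Lindiarni and H.~Gunawan \cite{RLG25} to separate discrete Morrey spaces on
$\zz$ with power functions $\varphi$. Lemma~\ref{lattice} develops that idea for
arbitrary $d$ and $\varphi$. Nikol'skij's inequality and modulated bumps are
classical tools for Besov spaces, cf.\ \cite[Sections~1.3.2 and 2.3.9]{Tri83},
and we prove the versions we need.

Section~\ref{prelim} contains the definitions and the computation for lattice
sets. In Section~\ref{band} we prove the two lemmas that take the place of the
wavelet characterisation. The sequence spaces are treated in
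Section~\ref{emb-seq}, cf.\ Theorem~\ref{main}, and the function spaces in
Section~\ref{emb-func}, cf.\ Theorem~\ref{fs}.

\section{Preliminaries}\label{prelim}

We write $\no=\{0,1,2,\dots\}$, $a_+=\max(a,0)$ and
$|\xi|_\infty=\max_i|\xi_i|$. The symbol $\mathcal Q$ stands for the family of
dyadic cubes $Q_{j,m}=2^{-j}([0,1)^d+m)$, $j\in\zz$, $m\in\zd$. A cube $Q$ has
side length $\ell(Q)$ and measure $|Q|$. The Fourier transform on
$\mathcal S'(\rd)$ extends
$\F f(\xi)=(2\pi)^{-d/2}\int e^{-\mathrm i x\cdot\xi}f(x)\dint x$, and
$\hookrightarrow$ means continuous inclusion.

For $0<p<\infty$ let $\Gp$ be the class of functions
$\varphi:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{Gp}
1\le\frac{\varphi(t')}{\varphi(t)}\le\Big(\frac{t'}{t}\Big)^{d/p},
\qquad 0<t\le t'<\infty .
\end{equation}

\begin{definition}
Let $0<p<\infty$ and $\varphi\in\Gp$. A measurable function $g$ on $\rd$ belongs
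to the generalised Morrey space $\M=\M(\rd)$ if
\begin{equation}\label{Morrey}
\|g\mid\M\|=\sup_{Q\in\mathcal Q}\varphi(\ell(Q))
\Big(\frac1{|Q|}\int_Q|g(x)|^p\dint x\Big)^{1/p}<\infty .
\end{equation}
\end{definition}

This quasi-norm is monotone in $|g|$. For countably many functions $g_l$, for
$y\in\rd$ and for $R\in\mathcal Q$ we have
\begin{align}
\Big\|\sum_l|g_l|\,\Big|\,\M\Big\|^r&\le\sum_l\|g_l\mid\M\|^r,
\qquad r=\min(1,p),\label{triangle}\\
\|g(\cdot-y)\mid\M\|&\le2^{d/p}\|g\mid\M\|,\label{shift}\\
\|\chi_R\mid\M\|&=\varphi(\ell(R)).\label{cube}
\end{align}
Indeed, \eqref{triangle} is inherited from $L_p(Q)$, and \eqref{shift} holds
because a translate of a dyadic cube is covered by $2^d$ dyadic cubes of the same
size. For \eqref{cube}, apply the first inequality in \eqref{Gp} to the cubes
$Q\subset R$ and the second to the cubes $Q\supset R$.

Call $\eta_0,\eta\in C_c^\infty(\rd)$ an admissible pair if both functions are
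nonnegative, $\eta_0>0$ on $\{|\xi|_\infty\le1\}$, $\eta>0$ on
$\{\frac12<|\xi|_\infty\le1\}$, and $0\notin\supp\eta$. Put
$\eta_j=\eta(2^{-j}\cdot)$ for $j\ge1$. For $f\in\mathcal S'(\rd)$, for a complex
sequence $\lambda=\{\lambda_{j,m}\}_{j\in\no,m\in\zd}$ and for $j\in\no$ let
\[
\Delta_jf=\F^{-1}(\eta_j\F f),\qquad
S_j\lambda=\sum_{m\in\zd}\lambda_{j,m}\chi_{Q_{j,m}} .
\]

\begin{definition}
Let $s\in\rr$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\Gp$. The spaces
$\MB=\MB(\rd)$ and $\n$ consist of those $f\in\mathcal S'(\rd)$ and those
sequences $\lambda$, respectively, for which
\begin{align*}
\|f\mid\MB\|&=\Big\|\big\{2^{js}\|\Delta_jf\mid\M\|\big\}_{j\in\no}\,\Big|\,\ell_q\Big\|,\\
\|\lambda\mid\n\|&=\Big\|\big\{2^{js}\|S_j\lambda\mid\M\|\big\}_{j\in\no}\,\Big|\,\ell_q\Big\|
\end{align*}
are finite.
\end{definition}

\begin{remark}
By \cite[Thm.~1.4]{NNS16}, all admissible pairs define the same space $\MB$, with
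equivalent quasi-norms. We therefore fix a convenient one. Let $\eta_0=1$ on
$\{|\xi|_\infty\le1\}$ and $\eta=1$ on $\{\frac12\le|\xi|_\infty\le1\}$, let both
functions vanish for $|\xi|_\infty\ge\frac65$, and let $\eta$ vanish for
$|\xi|_\infty\le\frac25$. Then $\supp\eta_j\subset\{|\xi|_\infty\le2^{j+1}\}$ and,
for all $i,j\in\no$,
\begin{equation}\label{plateau}
\eta_i=\delta_{ij}\quad\text{on}\quad
A_j=\big\{\xi:\ \tfrac35\le2^{-j}|\xi|_\infty\le\tfrac45\big\}.
\end{equation}
\end{remark}

\subsubsection*{Lattice sets}

Let $j,\nu,k$ be integers with $0\le k\le j-\nu$. Cut $Q_{\nu,0}$ into dyadic
cubes of side length $2^{k-j}$, which we call cells, and keep one corner cube of
side length $2^{-j}$ from each cell. This gives the set
\[
E(j,\nu,k)=\bigcup\big\{Q_{j,m}:\ m\in2^k\zd,\ Q_{j,m}\subset Q_{\nu,0}\big\},
\]
which fills the proportion $2^{-kd}$ of every cell.

\begin{lemma}\label{lattice}
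Let $0<p<\infty$, $\varphi\in\Gp$ and $E=E(j,\nu,k)$. Then
\[
\|\chi_E\mid\M\|=\max\big\{\varphi(2^{-j}),\ 2^{-kd/p}\varphi(2^{-\nu})\big\}.
\]
\end{lemma}

\begin{proof}
The two values are attained in \eqref{Morrey} at $Q=Q_{j,0}$ and $Q=Q_{\nu,0}$.
Now let $Q\in\mathcal Q$ be arbitrary. If $\ell(Q)\le2^{k-j}$, then $Q$ meets at
most one cell, so $E\cap Q$ lies in a single cube $Q_{j,m}$. By \eqref{cube} the
contribution of $Q$ is at most $\varphi(2^{-j})$. If $\ell(Q)>2^{k-j}$, then
$Q_{\nu,0}\cap Q$ is a union of cells, so
$|E\cap Q|=2^{-kd}|Q_{\nu,0}\cap Q|$. By \eqref{cube} the contribution of $Q$ is
at most $2^{-kd/p}\varphi(2^{-\nu})$.
\end{proof}

\section{Band-limited functions}\label{band}

Fix $\omega\in\mathcal S(\rd)$ such that
\[
\omega\ge\chi_{Q_{0,0}},\qquad
\supp\F\omega\subset\{|\xi|_\infty\le\tfrac1{10}\}.
\]
One may take $\omega=|\theta(\varepsilon\,\cdot)|^2$, where
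$\F\theta\in C_c^\infty(\rd)$, $\theta(0)=2$, and $\varepsilon>0$ is small. Put
$\omega_{j,m}(x)=\omega(2^jx-m)$ and $c_l=\sup_{Q_{0,l}}\omega$, $l\in\zd$. Then
\begin{equation}\label{sandwich}
\chi_{Q_{j,m}}\le\omega_{j,m}\le\sum_{l\in\zd}c_l\,\chi_{Q_{j,m+l}},
\qquad\text{and}\qquad\sum_{l\in\zd}c_l^r<\infty\quad\text{for all }r>0 .
\end{equation}
In this section $0<p<\infty$, $\varphi\in\Gp$ and $r=\min(1,p)$. Once $\omega$ is
fixed, the constants $C\ge1$ depend only on $d$ and $p$.

\begin{lemma}\label{nikolskij}
If $j\in\no$, $g\in\mathcal S'(\rd)$ and
$\supp\F g\subset\{|\xi|_\infty\le2^{j+1}\}$, then
\[
\varphi(2^{-j})\,\|g\mid L_\infty\|\le C\,\|g\mid\M\| .
\]
\end{lemma}

\begin{proof}
Since $\F g$ has compact support, $g$ is smooth and all its derivatives grow at
most polynomially. So for $m\in\zd$ the function $h=g\,\omega_{j,m}$ lies in
$\mathcal S(\rd)$, and $\supp\F h\subset\{|\xi|_\infty\le2^{j+2}\}$. Hence
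\[
\|h\mid L_\infty\|\le\|\F h\mid L_1\|\le2^{(j+3)d}\|h\mid L_1\|
\le2^{(j+3)d}\|h\mid L_\infty\|^{1-r}\int_{\rd}|h|^r\dint x .
\]
As $h$ is bounded, we may cancel the factor $\|h\mid L_\infty\|^{1-r}$ (the case
$h=0$ being trivial). By \eqref{sandwich} and H\"older's inequality,
\[
\sup_{Q_{j,m}}|g|^r\le\|h\mid L_\infty\|^r
\le8^d\sum_{l\in\zd}\frac{c_l^r}{|Q_{j,m+l}|}\int_{Q_{j,m+l}}|g|^r\dint x
\le8^d\sum_{l\in\zd}c_l^r\,\frac{\|g\mid\M\|^r}{\varphi(2^{-j})^r}.
\]
The right-hand side does not depend on $m$.
\end{proof}

To a finitely supported sequence $\lambda$ we assign the Schwartz function
\[
T\lambda(x)=\sum_{j\in\no}\exp\big(\tfrac7{10}\,\mathrm i\,2^jx_1\big)
\sum_{m\in\zd}\lambda_{j,m}\,\omega_{j,m}(x).
\]

\begin{lemma}\label{synthesis}
Let $s\in\rr$ and $0<q\le\infty$. If $\lambda$ is finitely supported and
nonnegative, then
\[
\|\lambda\mid\n\|\le\|T\lambda\mid\MB\|\le C\,\|\lambda\mid\n\| .
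\]
\end{lemma}

\begin{proof}
The Fourier transform of the $j$th summand of $T\lambda$ is supported in $A_j$.
By \eqref{plateau} this summand equals $\Delta_jT\lambda$. Thus
$|\Delta_jT\lambda|=\sum_m\lambda_{j,m}\omega_{j,m}$, and \eqref{sandwich} gives
\[
S_j\lambda\le|\Delta_jT\lambda|\le\sum_{l\in\zd}c_l\,(S_j\lambda)(\cdot-2^{-j}l).
\]
By \eqref{triangle} and \eqref{shift} we obtain
\[
\|S_j\lambda\mid\M\|\le\|\Delta_jT\lambda\mid\M\|
\le2^{d/p}\Big(\sum_{l\in\zd}c_l^r\Big)^{1/r}\|S_j\lambda\mid\M\| .
\]
Multiply by $2^{js}$ and take the $\ell_q$ quasi-norm.
\end{proof}

\section{Embeddings of generalised Besov-Morrey sequence spaces}\label{emb-seq}

From now on $s_i\in\rr$, $0<p_i<\infty$, $0<q_i\le\infty$ and
$\varphi_i\in\mathcal G_{p_i}$, $i=1,2$. Multiplying $\varphi_i$ by a constant
does not change the spaces, so we normalise $\varphi_1(1)=\varphi_2(1)=1$. Put
\[
\varrho=\min\Big(1,\frac{p_1}{p_2}\Big),\qquad
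\frac1{q^*}=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+,\qquad
\alpha_j=\sup_{\nu\in\zz,\ \nu\le j}\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^\varrho},
\quad j\in\no .
\]

\begin{theorem}[{\cite[Thm.~4.1]{HMS}}]\label{main}
We have $\na\hookrightarrow\nb$ if and only if
\begin{equation}\label{cond0}
\sup_{\nu\le0}\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^\varrho}<\infty
\end{equation}
and
\begin{equation}\label{cond2}
\Big\{2^{j(s_2-s_1)}\alpha_j\,\varphi_1(2^{-j})^{\varrho-1}\Big\}_{j\in\no}\in\ell_{q^*}.
\end{equation}
For no choice of the parameters is this embedding compact.
\end{theorem}

We abbreviate $\mathcal M_i=\mathcal M_{\varphi_i,p_i}$,
$\kappa=2^{-d(1-\varrho)/p_1}$ and
\[
\gamma_{j,\nu}=\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^\varrho}\,
\varphi_1(2^{-j})^{\varrho-1},\qquad
\gamma_j=\sup_{\nu\le j}\gamma_{j,\nu},\qquad
W=\big\|\{2^{j(s_2-s_1)}\gamma_j\}_j\mid\ell_{q^*}\big\|,
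\]
where $W=\infty$ if some $\gamma_j$ is infinite. Condition \eqref{cond0} says that
$\gamma_0<\infty$, in which case all $\gamma_j$ are finite. So \eqref{cond0} and
\eqref{cond2} together mean precisely that $W<\infty$. The next lemma shows that
$\gamma_j$ is, up to the factor $\kappa$, the norm of the embedding on level $j$.

\begin{lemma}\label{one-level}
Let $j\in\no$.
\begin{itemize}
\item[{\upshape\bfseries(i)}]
If $\gamma_j<\infty$, $\|g\mid\Ma\|\le K$ and
$\varphi_1(2^{-j})\|g\mid L_\infty\|\le K$, then $\|g\mid\Mb\|\le\gamma_jK$.
\item[{\upshape\bfseries(ii)}]
For every integer $\nu\le j$ there is a set $E=E(j,\nu,k)$ with
\[
\|\chi_E\mid\Mb\|\ge\kappa\,\gamma_{j,\nu}\,\|\chi_E\mid\Ma\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By homogeneity we may take $K=1$. Let $Q\in\mathcal Q$ with
$\ell(Q)=2^{-\nu}$. We have $|g|\le\varphi_1(2^{-j})^{\varrho-1}|g|^\varrho$
almost everywhere, and $\varrho p_2\le p_1$. So H\"older's inequality yields
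\[
\varphi_2(2^{-\nu})\Big(\frac1{|Q|}\int_Q|g|^{p_2}\Big)^{1/p_2}
\le\varphi_2(2^{-\nu})\,\varphi_1(2^{-j})^{\varrho-1}
\Big(\frac1{|Q|}\int_Q|g|^{p_1}\Big)^{\varrho/p_1}\le\gamma_{j,\nu}.
\]
This settles the case $\nu\le j$. If $\nu>j$, the left-hand side is at most
$\varphi_2(2^{-j})\|g\mid L_\infty\|\le\gamma_{j,j}$.

(ii) Put $u=\varphi_1(2^{-\nu})/\varphi_1(2^{-j})$. By \eqref{Gp},
$1\le u\le2^{(j-\nu)d/p_1}$. If $\varrho=1$, let $k=0$. If $\varrho<1$, let $k$ be
the integer with $2^{kd/p_1}\le u<2^{(k+1)d/p_1}$. In both cases
$0\le k\le j-\nu$ and $2^{kd/p_1}\le u$. For $E=E(j,\nu,k)$,
Lemma~\ref{lattice} therefore gives
\[
\|\chi_E\mid\Ma\|=2^{-kd/p_1}\varphi_1(2^{-\nu}),\qquad
\|\chi_E\mid\Mb\|\ge2^{-kd/p_2}\varphi_2(2^{-\nu}).
\]
Moreover $2^{kd(1/p_1-1/p_2)}=(2^{kd/p_1})^{1-\varrho}\ge\kappa u^{1-\varrho}$,
all three terms being $1$ if $\varrho=1$. Consequently
\[
\frac{\|\chi_E\mid\Mb\|}{\|\chi_E\mid\Ma\|}
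\ge\kappa\,u^{1-\varrho}\,\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})}
=\kappa\,\gamma_{j,\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1.} Assume $W<\infty$ and let $\lambda\in\na$. Taking $Q=Q_{j,m}$ in
\eqref{Morrey} shows that
$\varphi_1(2^{-j})|\lambda_{j,m}|\le\|S_j\lambda\mid\Ma\|$. So
Lemma~\ref{one-level}(i) gives
\[
2^{js_2}\|S_j\lambda\mid\Mb\|\le2^{j(s_2-s_1)}\gamma_j\cdot2^{js_1}\|S_j\lambda\mid\Ma\|,
\qquad j\in\no .
\]
Since $\frac1{q_2}\le\frac1{q^*}+\frac1{q_1}$, H\"older's inequality and the
monotonicity of the spaces $\ell_q$ imply
\begin{equation}\label{holder}
\|\{a_jb_j\}_j\mid\ell_{q_2}\|\le\|\{a_j\}_j\mid\ell_{q^*}\|\,\|\{b_j\}_j\mid\ell_{q_1}\| .
\end{equation}
Hence $\|\lambda\mid\nb\|\le W\|\lambda\mid\na\|$.

\emph{Step 2.} For the converse we assume only that, for some $B<\infty$,
\begin{equation}\label{test}
\|\lambda\mid\nb\|\le B\,\|\lambda\mid\na\|
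\quad\text{for all finitely supported }\lambda\ge0,
\end{equation}
and we show that $\kappa W\le B$. Fix $J\in\no$ and arbitrary integers
$\nu_j\le j$, $j=0,\dots,J$. Let $E_j$ be the set from
Lemma~\ref{one-level}(ii) for the pair $j,\nu_j$, and put
$\beta_j=2^{j(s_2-s_1)}\gamma_{j,\nu_j}\in(0,\infty)$. Given $t_0,\dots,t_J\ge0$,
define $\lambda$ by
\[
S_j\lambda=2^{-js_1}t_j\,\frac{\chi_{E_j}}{\|\chi_{E_j}\mid\Ma\|}\quad(j\le J),
\qquad S_j\lambda=0\quad(j>J).
\]
This is possible because $E_j$ is a finite union of cubes $Q_{j,m}$. Now
\eqref{test} implies
\[
\kappa\,\|\{\beta_jt_j\}_{j\le J}\mid\ell_{q_2}\|\le B\,\|\{t_j\}_{j\le J}\mid\ell_{q_1}\| .
\]
If $q^*=\infty$, insert the unit vectors. If $q^*<\infty$, insert
$t_j=\beta_j^{q^*/q_1}$, for which $(\beta_jt_j)^{q_2}=\beta_j^{q^*}$. Either way,
\[
\kappa\,\|\{\beta_j\}_{j\le J}\mid\ell_{q^*}\|\le B .
\]
Take the supremum over each of $\nu_0,\dots,\nu_J$ and let $J\to\infty$. This
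gives $\kappa W\le B$, and so both \eqref{cond0} and \eqref{cond2} hold.

\emph{Step 3.} For $m\in\zd$ let $e^m$ be the sequence whose only nonzero entry
is a $1$ at the index $(0,m)$. By \eqref{cube}, $\|e^m\mid\na\|=1$ and
$\|e^m-e^{m'}\mid\nb\|\ge1$ for $m\ne m'$. This rules out compactness.
\end{proof}

\begin{remark}
Steps 1 and 2 place the norm of the embedding between
$2^{-d(1/p_1-1/p_2)_+}W$ and $W$. In particular it equals $W$ if $p_1\ge p_2$.
\end{remark}

\section{Embeddings of generalised Besov-Morrey function spaces}\label{emb-func}

We keep the assumptions and the notation of Section~\ref{emb-seq}.

\begin{theorem}[{\cite[Thm.~5.1]{HMS}}]\label{fs}
We have $\MBa(\rd)\hookrightarrow\MBb(\rd)$ if and only if \eqref{cond0} and
\eqref{cond2} hold. For no choice of the parameters is this embedding compact.
\end{theorem}

\begin{proof}
\emph{Step 1.} Assume $W<\infty$ and let $f\in\MBa$. By Lemma~\ref{nikolskij},
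the function $g=\Delta_jf$ satisfies the hypotheses of
Lemma~\ref{one-level}(i) with $K=C\|\Delta_jf\mid\Ma\|$. Hence
$\|\Delta_jf\mid\Mb\|\le C\gamma_j\|\Delta_jf\mid\Ma\|$ for all $j\in\no$, and
\eqref{holder} gives $\|f\mid\MBb\|\le CW\|f\mid\MBa\|$.

\emph{Step 2.} Assume that the embedding holds and has norm $B$. For finitely
supported $\lambda\ge0$, Lemma~\ref{synthesis} yields
\begin{align*}
\|\lambda\mid\nb\|\le\|T\lambda\mid\MBb\|&\le B\,\|T\lambda\mid\MBa\|\\
&\le CB\,\|\lambda\mid\na\| .
\end{align*}
This is \eqref{test} with the constant $CB$, so $\kappa W\le CB<\infty$.

\emph{Step 3.} Choose an integer $N\ge1$ such that $c_l\le\frac12$ for
$|l|_\infty\ge N$. By Lemma~\ref{synthesis} the functions $Te^m$, $m\in N\zd$,
form a bounded set in $\MBa$. For distinct $m,m'\in N\zd$, \eqref{plateau} and
\eqref{sandwich} give
\[
|\Delta_0(Te^m-Te^{m'})|=|\omega_{0,m}-\omega_{0,m'}|\ge1-c_{m-m'}\ge\tfrac12
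\quad\text{on }Q_{0,m}.
\]
Thus $\|Te^m-Te^{m'}\mid\MBb\|\ge\frac12$, and the embedding is not compact.
\end{proof}

\begin{remark}
The operator $T$ is not onto, and we do not reprove the wavelet characterisation
\cite[Thm.~3.1]{HMS}, which has uses of its own. The argument above shows that
the embedding theorem does not depend on it.
\end{remark}

\begin{example}
Let $\varphi_i(t)=t^{d/u_i}$ with $p_i\le u_i<\infty$. Then \eqref{cond0} reads
$1/u_2\le\varrho/u_1$, that is, $u_1\le u_2$ and $p_2/u_2\le p_1/u_1$. In this
case $\gamma_j=\gamma_{j,j}=2^{jd(1/u_1-1/u_2)}$. So \eqref{cond2} means that
$s_1-d/u_1\ge s_2-d/u_2$, with strict inequality if $q_1>q_2$. These are the
conditions of \cite[Thm.~3.3]{HS12}.
\end{example}

\end{document}
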